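\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dv}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\OBB}{\mathrm{OBB}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Dimension-Free Converse to the Optimal-Bias Bound on the Bayesian MSE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal-bias bound (OBB) is obtained by averaging the Cram\'er--Rao inequality over the prior and minimizing over the bias. It is known to be tight in the limits of low and high signal-to-noise ratio (SNR). We prove that, for any log-concave prior, it determines the minimum mean-squared error (MMSE) up to a constant factor at every SNR, in every dimension, and for every function of the parameter, in the following models. In a linear model with possibly non-Gaussian, dependent or multimodal noise, the factor is $1+\kappa$, where $\kappa$ is the Poincar\'e constant of the noise in units of its inverse Fisher information. For Gaussian noise the best possible factor is $1.2984\ldots$, and for the class of all exponential families it is $3/2$. In Gaussian noise, the optimal-bias Bhattacharyya bound of order $K$ is accurate to within a factor $1+3e^{-\sqrt K}$, with the same uniformity. The results on linear models rest on a dimension-free theorem on approximation by entire functions under log-concave measures.
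\end{abstract}

\section{Introduction}

In Bayesian estimation, the performance of a practical method is judged against the minimum mean-squared error (MMSE). Since the MMSE is seldom available explicitly, it is usually replaced by a lower bound. This raises a question of interpretation. If an estimator falls 5~dB short of the bound, the fault may lie with the estimator or with the bound. To tell which, one needs a converse: a guarantee that the bound is close to the MMSE at the signal-to-noise ratio (SNR) at hand.

The classical bounds come from covariance inequalities \cite{vantrees,ww} or from hypothesis testing \cite{zz,bell}. Young and Westerberg \cite{yw} took a different route. They averaged the biased Cram\'er--Rao bound (CRB) over the prior and minimized over the bias function. Ben-Haim and Eldar \cite{be} extended this optimal-bias bound (OBB) to vector parameters and proved that it is tight as the SNR tends to zero or to infinity. For a uniform prior in one and three dimensions, they found numerically that it stays close to the MMSE between these extremes. That intermediate range is where a Bayesian bound is needed, and their theorems do not address it.

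Related bounds based on the Fisher information appear in \cite{bg,gl,tsang,young26}. Their accuracy, like that of the Ziv--Zakai family \cite{jdc}, has mainly been studied through limits, equality cases and examples. For log-concave priors, Aras \emph{et al.}\ \cite{aras} gave lower bounds which do not involve the Fisher information of the prior. The two-sided results closest to ours concern Gaussian noise. Building on Klartag and Putterman \cite{kp}, Klartag and Ordentlich \cite{ko} showed that the squared maximal correlation between a log-concave vector and its noisy version lies between $e^{-\lambda}$ and $1/(1+\lambda)$, where $\lambda$ is the noise variance divided by the Poincar\'e constant of the prior. In our terms, they compare the infima of the MMSE and of the OBB over all functions of unit variance. Li and Zadik \cite{lz} study such uniform statements for other losses. These results do not determine the MMSE of a prescribed quantity, such as the parameter itself.

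This paper proves a converse to the OBB. For every log-concave prior and every square-integrable function of the parameter,
\[
\OBB\le\MMSE\le C\cdot\OBB ,
\]
where $C$ is given by the following table.
\begin{center}
\begin{tabular}{lll}
\hline
Model & $C$ & Remark\\ \hline
Linear, general noise & $1+\kappa$ & $\kappa$ depends on the noise only\\
Linear, Gaussian noise & $1.2984\ldots$ (1.13 dB) & best possible\\
Exponential family & $3/2$ (1.76 dB) & best possible\\ \hline
\end{tabular}
\end{center}
The constants do not depend on the dimension, the SNR or the prior. For Gaussian noise we also show that the remaining gap closes, at a uniform rate, when higher derivatives of the bias are taken into account.

When all posteriors are strongly log-concave, a converse with a weaker constant follows quickly from the Brascamp--Lieb inequality \cite{bl}, as we explain in Section~\ref{ss:route}. That argument does not give the sharp constants, and it is unavailable for general noise, where posteriors may be flat or multimodal. For linear models we therefore avoid the posterior altogether. We show instead that any candidate bias function can be replaced, at bounded cost, by one smooth enough to be realized by estimators.

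The paper is arranged as follows. Section~\ref{se:bound} recalls the OBB, and Section~\ref{se:approx} states the approximation theorem. The converse theorems are presented in Section~\ref{se:converse}. Section~\ref{se:props} discusses their sharpness, and Section~\ref{se:example} returns to the uniform prior. The longer proofs are in the appendices.

\section{The Optimal-Bias Bound}\label{se:bound}

\subsection{Setting}

The parameter $\theta$ has a density $p=e^{-V}$ which is positive on an open set $\Theta\subseteq\RR^n$ and zero elsewhere. The prior is \emph{log-concave} if $\Theta$ and $V$ are convex. Examples are Gaussian and Laplace priors, uniform priors on convex bodies, and their restrictions to convex sets. No smoothness of $V$ is assumed.

We write $\nabla^k m$ for the tensor of all $k$th partial derivatives of $m$. For a tensor $T$, $|T|^2$ is the sum of the squares of its entries. For a function or tensor field, $\|T\|^2=E|T(\theta)|^2$, and $\ip{\cdot}{\cdot}$ is the corresponding inner product.

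The measurement $x$ has a density given $\theta$, with a positive definite Fisher information matrix $J(\theta)$. We wish to estimate $g(\theta)$, where $g$ is real and $\|g\|<\infty$. Define
\begin{align}
\MMSE(g)&=\inf_\psi E\{(g(\theta)-\psi(x))^2\},\notag\\
\OBB(g)&=\inf_{m\in C^1(\Theta)}\big\{\|g-m\|^2+\cE(m)\big\},
\qquad \cE(m)=E\{\nabla m^TJ^{-1}\nabla m\}.\label{eq:obb}
\end{align}
Here $m$ plays the role of the mean $E\{\psi(x)|\theta\}$, so that $m-g$ is the bias. Summing \eqref{eq:obb} over $g=\theta_1,\dots,\theta_n$ gives the bound of \cite{be}. All of our inequalities extend to vector-valued $g$ by summation.

We call a model \emph{regular} if every bounded estimator $\psi$ has a mean $m\in C^1(\Theta)$ and obeys the CRB, $\Var(\psi|\theta)\ge\nabla m^TJ^{-1}\nabla m$. Bounded estimators suffice in the definition of the MMSE, so a regular model satisfies $\OBB(g)\le\MMSE(g)$. The models of Section~\ref{se:converse} are regular, by differentiation under the integral sign and the Cauchy--Schwarz inequality. Thus only upper bounds on the MMSE have to be proved.

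\subsection{A Route to a Converse}\label{ss:route}

Suppose that every square-integrable $m\in C^1(\Theta)$ satisfies
\begin{equation}\label{eq:avg}
\MMSE(m)\le\kappa\,\cE(m).
\end{equation}
The functional $\sqrt{\MMSE(\cdot)}$ is a seminorm bounded by $\|\cdot\|$. Hence $\sqrt{\MMSE(g)}\le\|g-m\|+\sqrt{\kappa\cE(m)}$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:route}
\MMSE(g)\le(1+\kappa)\,\OBB(g).
\end{equation}

Condition \eqref{eq:avg} is a Poincar\'e inequality for the posterior, averaged over $x$. If the Hessian of every negative log-posterior is at least $J/\kappa$, it follows from the Brascamp--Lieb inequality. In general, however, it cannot be proved for each $x$ separately. If $x=\theta+w$ with independent standard Laplace variables $\theta$ and $w$, the posterior is flat between $0$ and $x$, and its Poincar\'e constant is unbounded in $x$. We will see that \eqref{eq:avg} holds nonetheless.

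\section{Approximation Under a Log-Concave Prior}\label{se:approx}

The variance of an estimator involves all derivatives of its mean, whereas the CRB charges only for the first. In this section we show that, under a log-concave prior, the higher derivatives add little to the optimal cost.

Let $c_1\ge c_2\ge\cdots>0$, and put $\omega_0=1$ and $\omega_k=c_1c_2\cdots c_k$. Define
\begin{equation}\label{eq:RK}
R_K(g)=\inf_m\Big\{\|g-m\|^2+\sum_{k=1}^K\omega_k\|\nabla^km\|^2\Big\},
\qquad P(\lambda)=\sum_{k=0}^K\omega_k\lambda^k ,
\end{equation}
where derivatives are understood in the weak sense.

\begin{proposition}\label{pr:approx}
Let $p$ be a smooth, positive, log-concave density on $\RR^n$. Let $\alpha+\beta\lambda$ be the tangent line to $\lambda/(1-1/P(\lambda))$ at any point $\lambda_0>0$. Then $\alpha,\beta>0$, and for all $g$ and $m$ with $\|g\|,\|m\|,\|\nabla m\|<\infty$,
\begin{equation}\label{eq:approx}
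R_K(g)\le\frac1\beta\|g-m\|^2+\frac1\alpha\|\nabla m\|^2 .
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{ap:approx}. To interpret the result, take $c_k=c$, $\lambda_0<1/c$ and $m=g$, and let $K\to\infty$. Then $P(\lambda)\to1/(1-c\lambda)$ and $\alpha\to1/c$, so that
\begin{equation}\label{eq:jackson}
\lim_{K\to\infty}R_K(g)\le c\,\|\nabla g\|^2 .
\end{equation}
Thus $g$ can be approximated by a function all of whose derivatives are controlled by the first derivative of $g$. For Lebesgue measure, this is achieved by low-pass filtering. Proposition~\ref{pr:approx} provides the same estimate, with the same constant, for log-concave measures in any dimension.

\section{Converse Theorems}\label{se:converse}

\subsection{Linear Models}

Consider the model
\begin{equation}\label{eq:linear}
x=H\theta+w,
\end{equation}
where $H$ has full column rank and $w$ is independent of $\theta$. We assume that $w$ has a density whose square root has a square-integrable weak gradient. Its Fisher information $J_w$ is then finite, and $J=H^TJ_wH$. Let $\kappa$ be the smallest constant such that
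\begin{equation}\label{eq:kappa}
\Var f(w)\le\kappa\,E\{\nabla f(w)^TJ_w^{-1}\nabla f(w)\}
\end{equation}
for all smooth $f$. This number is unchanged by invertible linear maps of $w$, and in particular it does not depend on the SNR. If the components of $w$ are independent, $\kappa$ is the largest of their individual constants. For example, $\kappa=1$ for Gaussian noise and $\kappa=4$ for independent Laplace noise \cite{bgl}.

\begin{theorem}\label{th:linear}
In the model \eqref{eq:linear}, suppose that $\kappa<\infty$ and that the prior is log-concave. Then \eqref{eq:avg} holds, and for every $g$,
\[
\OBB(g)\le\MMSE(g)\le(1+\kappa)\,\OBB(g).
\]
\end{theorem}

Note that the noise need not be log-concave or unimodal. This theorem and the next two are proved in Appendix~\ref{ap:linear}.

\subsection{Gaussian Noise}

Let $\lambda_*=1.7932\ldots$ be the positive root of $e^\lambda=1+\lambda+\lambda^2$, and put
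\[
c_*=(1+\lambda_*)^2e^{-\lambda_*}=(1+1/\lambda_*)(1-e^{-\lambda_*})=1.2984\ldots
\]

\begin{theorem}\label{th:gauss}
In the model \eqref{eq:linear}, suppose that the noise is Gaussian and that the prior is log-concave. Then, for every $g$,
\[
\OBB(g)\le\MMSE(g)\le c_*\,\OBB(g).
\]
\end{theorem}

To improve on the OBB, one may replace the CRB by the Bhattacharyya bound \cite{bhat}; see \cite{hk} for Bayesian bounds of this type. By sufficiency and a linear change of variables, assume that $x=\theta+w$ with $w\sim N(0,I)$. The Hermite expansion of an estimator with mean $m$ gives
\begin{equation}\label{eq:hermite}
\Var(\psi|\theta)=\sum_{k\ge1}\frac{|\nabla^km(\theta)|^2}{k!}.
\end{equation}
Consequently,
\[
B_K(g)=\inf_{m\in C^K(\Theta)}\Big\{\|g-m\|^2+\sum_{k=1}^K\frac{\|\nabla^km\|^2}{k!}\Big\}
\]
is a lower bound on the MMSE, and $B_1=\OBB$.

\begin{theorem}\label{th:bhat}
Under the conditions of Theorem~\ref{th:gauss}, for every $g$ and every $K\ge1$,
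\[
B_K(g)\le\MMSE(g)\le\big(1+3e^{-\sqrt K}\big)B_K(g).
\]
\end{theorem}

Thus any order $K\ge\log^2(3/\epsilon)$ yields the MMSE to relative accuracy $\epsilon$, whatever the dimension and the SNR.

\subsection{Exponential Families}

Suppose now that $x$ has the density
\begin{equation}\label{eq:expfam}
p(x|\theta)=\exp\{\theta^Tx-A(\theta)\}
\end{equation}
with respect to some measure on $\RR^n$. We assume that $A$ is finite on $\Theta$ and that $J=\nabla^2A$ is positive definite. After reduction to a sufficient statistic, this covers logistic and Poisson regression, estimation of a Gaussian precision matrix, and estimation of the couplings of an Ising model, with any number of samples.

\begin{theorem}\label{th:exp}
In the model \eqref{eq:expfam}, suppose that $\Theta$ is convex and that $V+(1-\rho)A$ is convex for some $\rho>0$. Then, for every $g$,
\begin{equation}\label{eq:exp}
\OBB(g)\le\MMSE(g)\le\Big(1+\frac1{2\rho}\Big)\OBB(g).
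\end{equation}
In particular, for a log-concave prior the factor is $3/2$. In that case we also have, for every $m\in C^1(\Theta)$,
\begin{equation}\label{eq:double}
\MMSE(g)\le2\|g-m\|^2+\cE(m).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{ap:exp}. By \eqref{eq:double}, the averaged CRB becomes an \emph{upper} bound on the MMSE once its squared-bias term is doubled. This holds for every bias function, including those which belong to no estimator. Values $\rho<1$ accommodate priors which are moderately far from log-concave.

\section{Properties}\label{se:props}

\subsection{Sharpness of the Constants}

\begin{proposition}\label{pr:sharp}
The factor $c_*$ in Theorem~\ref{th:gauss} and the factor $3/2$ in Theorem~\ref{th:exp} cannot be reduced. In Theorem~\ref{th:linear} with $H=I$, no factor smaller than $\gamma=\lambda_{\max}(\Sigma J_w)$ is valid for all log-concave priors and all $g$, where $\Sigma$ is the covariance of $w$.
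\end{proposition}

\begin{IEEEproof}
Taking $m$ to be a multiple of $g$ in \eqref{eq:obb} gives
\begin{equation}\label{eq:ray}
\OBB(g)\le\frac{\lambda}{1+\lambda}\|g\|^2,\qquad\lambda=\frac{\cE(g)}{\|g\|^2}.
\end{equation}
Let $x=\theta+w$ with $w\sim N(0,1)$ and $\theta\sim N(0,k/\lambda_*)$, and let $g$ be the orthonormal Hermite polynomial of degree $k$ for this prior. Then $\cE(g)=\lambda_*$ and $\MMSE(g)=1-(1+\lambda_*/k)^{-k}$. By \eqref{eq:ray}, the ratio $\MMSE/\OBB$ approaches $c_*$ as $k\to\infty$.

Next, let $x$ be Bernoulli with mean $q=e^\theta/(1+e^\theta)$, and let $q\sim\mathrm{Beta}(a,a)$. Then $J=q(1-q)$ and $V''=2aJ$, so the prior of $\theta$ is log-concave. Take $g=J-E\{J\}$. By symmetry $E\{g|x\}=0$, so that $\MMSE(g)=\|g\|^2$. The moments of the Beta distribution give
\[
\cE(g)=\frac{E\{J\}}{2a+3},\qquad\|g\|^2=\frac{E\{J\}}{2(2a+1)(2a+3)}.
\]
By \eqref{eq:ray}, the ratio is at least $1+1/(2(1+2a))$, which tends to $3/2$ as $a\to0$. This also shows that the upper bound in \eqref{eq:exp} is attained for every $\rho>1$.

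Finally, let $H=I$, $\theta\sim N(0,s^2I)$ and $g=u^T\theta$. The choice $m=g$ gives $\OBB(g)\le u^TJ_w^{-1}u$. Estimating $g$ is equivalent to estimating $u^Tw$. As $s\to\infty$, the total variation distance between the laws of $(w,\theta+w)$ and $(w,\theta)$ tends to zero. Hence the MMSE of any bounded function of $w$ tends to its variance, and by truncation $\MMSE(g)\to u^T\Sigma u$. It remains to optimize over $u$.
\end{IEEEproof}

The constants $c_*$ and $3/2$ are optimal over the class of all functions $g$. We do not claim that they are optimal for linear $g$.

The Kannan--Lov\'asz--Simonovits (KLS) inequality states that a log-concave $w$ satisfies $\Var f(w)\le C_0E\{\nabla f^T\Sigma\nabla f\}$ with a universal constant $C_0$. Proofs were given in October 2026 by Song and Zhang, by Bizeul, Klartag and Lehec, and by Balasubramanian and Kasiviswanathan; see \cite{lz} for an account. The inequality gives $\kappa\le C_0\gamma$. Hence, for log-concave noise and $H=I$, the worst-case ratio $\MMSE/\OBB$ lies between $\gamma$ and $1+C_0\gamma$. We use the KLS inequality nowhere else.

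\subsection{The Role of Log-Concavity}

Some condition on the prior is necessary. Let $\theta$ be uniform on two intervals of length $2\epsilon$ centered at $\pm1$, and let $x=\theta+w$ with $w\sim N(0,1)$. The choice $m=\operatorname{sign}\theta$ gives $\OBB(\theta)\le\epsilon^2/3$, while the MMSE stays bounded away from zero as $\epsilon\to0$. The Fisher information does not register confusion between separated parameter values. For the same reason, our results do not extend to nonlinear signal models with ambiguities, such as frequency estimation.

\subsection{Comparison of Experiments}

The OBB depends on the model only through $J$, and it decreases when $J$ increases. Theorems \ref{th:gauss} and~\ref{th:exp} therefore have the following consequence.

\begin{corollary}
Fix a log-concave prior and a function $g$. If a regular model has Fisher information $J(\theta)\preceq J_0$ for a constant matrix $J_0$, then its MMSE is at least $1/c_*>0.77$ times that of the model $x\sim N(\theta,J_0^{-1})$. If its Fisher information is everywhere at most that of an exponential family \eqref{eq:expfam}, then its MMSE is at least $2/3$ times that of the family.
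\end{corollary}

\section{Example: Uniform Prior}\label{se:example}

Let $\theta$ be uniform on the ball of radius $r$ in $\RR^n$, and let $x=\theta+w$ with $w\sim N(0,\sigma^2I)$. Put $z=r/\sigma$. It is shown in \cite{be} that the optimal bias for estimating $\theta$ is
\[
b(\theta)=-\frac{(r/|\theta|)^{n/2}I_{n/2}(|\theta|/\sigma)}{I_{n/2}(z)+zI_{n/2+1}(z)}\,\theta ,
\]
where $I_\nu$ is the modified Bessel function. At the minimizer of \eqref{eq:obb}, stationarity under scaling of $m$ gives $\cE(m)=\ip{g-m}{m}$, so the minimum equals $\ip{g}{g-m}$. The bound is therefore $-E\{\theta^Tb(\theta)\}$. Using $(t^{\nu+1}I_{\nu+1}(t))'=t^{\nu+1}I_\nu(t)$, we obtain
\[
\OBB=n\sigma^2\,\frac{zI_{n/2+1}(z)}{I_{n/2}(z)+zI_{n/2+1}(z)}.
\]
By Theorem~\ref{th:gauss}, the MMSE exceeds this expression by less than 30\% for all $n$, $r$ and $\sigma$. The same guarantee holds for the OBB of any convex body.

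Neither the Bayesian CRB nor the extended Ziv--Zakai bound shares this guarantee. The former does not apply to uniform priors. For the latter \cite{bell}, in the form used in \cite{be}, let $\theta$ be uniform on the unit cube and let $g=u^T\theta$ with $u=(1,\dots,1)^T/\sqrt n$. If $u^T\Delta=h$, the cube and its translate by $\Delta$ overlap in volume $\prod_i(1-|\Delta_i|)_+\le e^{-h\sqrt n}$. The error probability of a binary test is at most $1/2$. Hence, even with valley filling, the bound is at most
\[
\int_0^\infty\tfrac12e^{-h\sqrt n}\,h\,dh=\frac1{2n}
\]
at every SNR. Since the MMSE tends to $1/12$ at low SNR, this bound can be too small by a factor of order $n$.

\section{Conclusion}

The OBB was introduced as a lower bound with good asymptotic behavior. We have shown that, for log-concave priors, it characterizes the MMSE at all SNR values, both in linear models whose noise satisfies a Poincar\'e inequality and in exponential families. In these problems the prior and the Fisher information determine the optimal performance up to an explicit factor. Any larger gap between an estimator and the bound can be reduced by using a better estimator.

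\appendices

\section{Some Technical Lemmas}\label{ap:lemmas}

For an integrable weight $\pi\ge0$ with $\int g^2\pi<\infty$, let
\[
M_\pi(g)=\inf_\psi\int E\{(g(\theta)-\psi(x))^2|\theta\}\,\pi(\theta)\,d\theta .
\]
This quantity is increasing and homogeneous in $\pi$, and continuous in $g\in L^2(\pi)$.

\begin{lemma}\label{le:fatou}
If $\int(1+g^2)|\pi_j-\pi|\to0$, then $M_\pi(g)\le\liminf_jM_{\pi_j}(g)$.
\end{lemma}

\begin{IEEEproof}
Put $F_i(x)=\int g^ip(x|\theta)\pi\,d\theta$ for $i=0,1,2$. Then $M_\pi(g)$ is the integral over $x$ of the nonnegative function $F_2-F_1^2/F_0$, taken to be zero where $F_0=0$. The functions $F_i$ associated with $\pi_j$ converge in $L^1$ to those associated with $\pi$. Pass to a subsequence which attains the lower limit and converges almost everywhere, and apply Fatou's lemma.
\end{IEEEproof}

The next lemma is the classical Bochner identity with its boundary term.

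\begin{lemma}\label{le:bochner}
Let $\Omega$ be a bounded domain with smooth boundary and outer unit normal $\nu$, and let $W$ be smooth on $\bar\Omega$. For a vector field $v\in C^2(\bar\Omega)$ tangent to the boundary, put $\delta_Wv=-\dv v+v^T\nabla W$. Then
\[
\int_\Omega(\delta_Wv)^2e^{-W}=\int_\Omega\Big[v^T\nabla^2W\,v+\sum_{j,l}\partial_jv_l\,\partial_lv_j\Big]e^{-W}+\int_{\partial\Omega}v^T(\nabla\nu)v\,e^{-W}.
\]
If $\Omega$ is convex, then $v^T(\nabla\nu)v\ge0$ for all tangent vectors $v$.
\end{lemma}

\begin{IEEEproof}
By integration by parts, the left side equals $\int v^T\nabla(\delta_Wv)\,e^{-W}$. With $y=(v\cdot\nabla)v$, the function $v^T\nabla(\delta_Wv)$ equals the bracketed expression plus $\delta_Wy$. Moreover, $\int_\Omega(\delta_Wy)e^{-W}=-\int_{\partial\Omega}y^T\nu\,e^{-W}$. Differentiating $v^T\nu=0$ along $v$ gives $-y^T\nu=v^T(\nabla\nu)v$. This is the second fundamental form, which is nonnegative for a convex domain.
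\end{IEEEproof}

In the rest of this appendix, $p=e^{-V}$ is smooth, positive and log-concave on $\RR^n$. Let $\cH_k$ be the space of square-integrable symmetric $k$-tensor fields whose distributional gradient is also symmetric. It is a Hilbert space, and $\cH_0=L^2(p)$. By repeated use of the Poincar\'e lemma, its elements are exactly the square-integrable fields of the form $\nabla^ku$. Every log-concave measure satisfies a Poincar\'e inequality with some finite constant \cite{bobkov}, so $u$ and its derivatives of lower order are square-integrable as well. Cutting off and mollifying $u$ shows that
\[
\mathcal S_k=\{\nabla^k\phi:\phi\in C_c^\infty(\RR^n)\}
\]
is dense in $\cH_k$. Let $D_k:\cH_{k-1}\to\cH_k$ be the gradient on its maximal domain. This operator is closed, densely defined and onto.

The following estimate is proved by H\"ormander's $L^2$ method \cite{hormander}. To our knowledge, a rank-independent estimate of this kind for curl-free symmetric tensors is also an ingredient of the proof of the KLS inequality by Balasubramanian and Kasiviswanathan. We claim no priority for the lemma, and we prove it in full.

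\begin{lemma}\label{le:hodge}
For $k\ge1$, every $T\in\Dom D_k^*$ belongs to $\Dom D_{k+1}$ and satisfies $\|D_{k+1}T\|\le\|D_k^*T\|$.
\end{lemma}

\begin{IEEEproof}
Let $I$ denote a string of $r=k-1$ indices. For a field $\eta_{jI}$, write
\[
(\delta\eta)_I=\sum_j(-\partial_j+\partial_jV)\eta_{jI},\qquad
(\nabla\eta)_{ljI}=\partial_l\eta_{jI},\qquad
\cV(\eta)=E\sum_{j,l,I}\partial_j\partial_lV\,\eta_{jI}\eta_{lI}\ge0 .
\]
Let $\tau$ exchange the first two indices of a tensor, and let $\Sym$ denote full symmetrization. For smooth, compactly supported $\eta$, Lemma~\ref{le:bochner} applied for each $I$ gives
\begin{equation}\label{eq:tb}
\|\delta\eta\|^2=\cV(\eta)+\ip{\nabla\eta}{\tau\nabla\eta}.
\end{equation}

Suppose first that $T\in\mathcal S_k$, and put $F=\delta T$. Then $D_k^*T=\Pi F$, where $\Pi$ is the orthogonal projection onto $\cH_r$. By \eqref{eq:tb}, $\|F\|^2=\cV(T)+\|\nabla T\|^2$. It therefore suffices to show that
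\begin{equation}\label{eq:defect}
\|F-\Pi F\|^2\le\cV(T).
\end{equation}
This is trivial for $r=0$, so let $r\ge1$ in Steps 1--3.

\emph{Step 1: A pointwise inequality.}
Let $\mathcal K$ be the space of tensors $\eta_{jI}$ which are symmetric in $I$ and satisfy $\Sym\eta=0$. Let $\mathcal C$ be the linear space of tensors $X_{ljI}$ with two properties. First, $X_{l\cdot\cdot}\in\mathcal K$ for each $l$. Second, $X+Y$ is invariant under $\tau$ for some tensor $Y$ which is symmetric in its last $r+1$ indices.

Take $X\in\mathcal C$. Subtracting $\Sym Y$ from $Y$, we may assume that $\Sym Y=0$. Then
\[
0=(r+2)\,Y\cdot\Sym Y=|Y|^2+(r+1)\,Y\cdot\tau Y .
\]
With the notation $Y^\pm=(Y\pm\tau Y)/2$, this reads $|Y^+|^2=\frac r{r+2}|Y^-|^2$. The first property gives $X\cdot Y=0$, and the second gives $X^-=-Y^-$. Hence
\[
|X^-|^2=X^+\cdot Y^+\le\sqrt{\tfrac r{r+2}}\,|X^+||X^-| .
\]
Thus the quadratic form $X\cdot\tau X=|X^+|^2-|X^-|^2$ is positive definite on $\mathcal C$. Consequently, there is a constant $C_r$ such that
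\begin{equation}\label{eq:alg}
(X+X')\cdot\tau(X+X')\ge-C_r|X'|^2\quad\text{for all }X\in\mathcal C\text{ and all }X'.
\end{equation}

\emph{Step 2: An a priori estimate.}
Let $\mathsf dU=\nabla U-\Sym\nabla U$, viewed as a closed operator with maximal domain from square-integrable symmetric $r$-tensor fields to square-integrable $\mathcal K$-valued fields. Its kernel is $\cH_r$, and $\mathsf d^*\eta=\delta\eta$ on $\Dom\mathsf d^*$. We claim that
\begin{equation}\label{eq:apriori}
\cV(\eta)\le\|\delta\eta\|^2\quad\text{for }\eta\in\Dom\mathsf d^*\cap\overline{\operatorname{ran}\mathsf d}.
\end{equation}
If $\eta=\mathsf dU$, the distribution $\nabla\eta$ takes values in $\mathcal C$, as one sees by choosing $Y=\nabla\Sym\nabla U$. This constraint is linear with constant coefficients. It therefore holds for every $\eta\in\overline{\operatorname{ran}\mathsf d}$ and for its mollifications $\eta_\epsilon$.

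Let $\chi(\theta)=\chi_0(\theta/L)$, where $\chi_0\in C_c^\infty$ takes values in $[0,1]$ and equals one near the origin. Applying \eqref{eq:tb} and \eqref{eq:alg} to $\chi\eta_\epsilon$ gives
\[
\cV(\chi\eta_\epsilon)\le\|\delta(\chi\eta_\epsilon)\|^2+C_r\|\nabla\chi\otimes\eta_\epsilon\|^2 .
\]
Since $\eta$ and its divergence are locally square-integrable, we may let $\epsilon\to0$. Letting $L\to\infty$ and using Fatou's lemma proves \eqref{eq:apriori}.

\emph{Step 3: Proof of \eqref{eq:defect}.}
We have
\[
\partial_jF_I=(\delta\,\partial_jT)_I+\sum_l\partial_j\partial_lV\,T_{lI}.
\]
The first term is symmetric in $(j,I)$, and hence orthogonal to $\mathcal K$. For $\eta$ as in \eqref{eq:apriori}, it follows that
\[
\ip F{\mathsf d^*\eta}=\ip{\nabla F}\eta=E\sum_{j,l,I}\partial_j\partial_lV\,T_{lI}\eta_{jI}\le\sqrt{\cV(T)\cV(\eta)}\le\sqrt{\cV(T)}\,\|\mathsf d^*\eta\| .
\]
Since $(\operatorname{ran}\mathsf d)^\perp=\ker\mathsf d^*$, these fields $\mathsf d^*\eta$ make up the range of $\mathsf d^*$, which is dense in $\cH_r^\perp$. This proves \eqref{eq:defect}.

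\emph{Step 4: General $T$.}
As $D_{k+1}$ is closed, it remains to show that $\mathcal S_k$ is a core for $D_k^*$. Equivalently, the adjoint of the restriction of $D_k^*$ to $\mathcal S_k$ must be $D_k$. Suppose that $\nabla^{k-1}u_1\in\cH_{k-1}$ and $\nabla^ku_2\in\cH_k$ satisfy
\[
\ip{\nabla^{k-1}u_1}{\delta T}=\ip{\nabla^ku_2}T\quad\text{for all }T\in\mathcal S_k .
\]
We must show that $u=u_1-u_2$ has $\nabla^ku=0$. The function $u$ solves the elliptic equation $\dv^k(p\nabla^ku)=0$, so it is smooth. Its derivatives of order less than $k$ are square-integrable. Testing the equation against $\chi^{2k}u$ gives, for $L\ge1$,
\[
\|\chi^k\nabla^ku\|^2\le\frac CL\,\|\chi^k\nabla^ku\|\sum_{j<k}\|\nabla^ju\| ,
\]
where $C$ does not depend on $L$. Letting $L\to\infty$ completes the proof.
\end{IEEEproof}

\section{Proof of Proposition~\ref{pr:approx}}\label{ap:approx}

We remove the derivatives in \eqref{eq:RK} one at a time, starting from the highest. Define closed quadratic forms $q_k$ on $\cH_k$ by
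\[
q_K(U)=\|U\|^2,\qquad q_{k-1}(U)=\|U\|^2+c_k\,q_k(D_kU).
\]
Let $G_k$ be the inverse of the self-adjoint operator associated with $q_k$. Then $0\preceq G_k\preceq I$ and $\ip U{G_kU}=\sup_M\{2\ip UM-q_k(M)\}$. Hence
\begin{equation}\label{eq:primal}
\ip U{(I-G_{k-1})U}=\inf_M\big\{\|U-M\|^2+c_k\,q_k(D_kM)\big\}.
\end{equation}
In particular, $R_K(g)=\ip g{(I-G_0)g}$. The dual form of \eqref{eq:primal} is
\begin{equation}\label{eq:dual}
\ip U{(I-G_{k-1})U}=\max_{T\in\Dom D_k^*}\big\{2\ip U{D_k^*T}-y_k(T)\big\},
\qquad y_k(T)=\|D_k^*T\|^2+\frac{\ip T{G_kT}}{c_k}.
\end{equation}
Indeed, the inequality ``$\ge$'' follows by adding
\[
\|U-M\|^2\ge2\ip{U-M}{D_k^*T}-\|D_k^*T\|^2
\quad\text{and}\quad
c_kq_k(D_kM)\ge2\ip{D_kM}T-\ip T{G_kT}/c_k .
\]
Since $D_k$ is onto, $D_k^*$ is bounded below, so the maximum is attained at some $T$. Its value is $y_k(T)=\ip U{D_k^*T}$. Stationarity says that $M=U-D_k^*T$ belongs to $\Dom D_k$ and that $D_kM=G_kT/c_k$. This $M$ gives the value $y_k(T)$ in \eqref{eq:primal}, which proves \eqref{eq:dual}.

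Call a line $\ell(\lambda)=\alpha+\beta\lambda$ with $\alpha,\beta>0$ \emph{admissible at level $k$} if
\[
y_k(T)\ge\alpha\|T\|^2+\beta\|D_k^*T\|^2\quad\text{for all }T\in\Dom D_k^* .
\]
The line $1/c_K+\lambda$ is admissible at level $K$. Suppose that $\ell$ is admissible at level $k$. Writing $\ip U{D_k^*T}=\ip{U-M}{D_k^*T}+\ip{D_kM}T$ in \eqref{eq:dual}, we obtain
\begin{equation}\label{eq:adm}
\ip U{(I-G_{k-1})U}\le\frac1\beta\|U-M\|^2+\frac1\alpha\|D_kM\|^2\quad\text{for all }M\in\Dom D_k .
\end{equation}

\begin{lemma}\label{le:step}
Let $1\le k<K$, and let $\ell$ be admissible at level $k+1$. Then every line with positive coefficients which lies below
\begin{equation}\label{eq:step}
\lambda+\frac1{c_k}\Big(1-\frac\lambda{\ell(\lambda)}\Big)
\end{equation}
on $[0,\infty)$ is admissible at level $k$.
\end{lemma}

\begin{IEEEproof}
Put $\Lambda=D_kD_k^*$. By \eqref{eq:adm} at level $k+1$, Lemma~\ref{le:hodge} and the spectral theorem,
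\[
\ip T{(I-G_k)T}\le\inf_{M\in\Dom D_k^*}\Big\{\frac1\beta\|T-M\|^2+\frac1\alpha\|D_k^*M\|^2\Big\}=\ip T{\Lambda\,\ell(\Lambda)^{-1}T}.
\]
Thus $y_k(T)$ is at least the integral of \eqref{eq:step} against the spectral measure of $T$ for $\Lambda$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{pr:approx}]
Define $P_K=1$ and $P_{k-1}=1+c_k\lambda P_k$, so that $P_0=P$. Put $f_k=\lambda+1/(c_kP_k)$. Then $1/P_{k-1}=1-\lambda/f_k$, and therefore
\[
f_K=\lambda+\frac1{c_K},\qquad f_k=\lambda+\frac1{c_k}\Big(1-\frac\lambda{f_{k+1}}\Big),\qquad f_1=\frac\lambda{1-1/P}.
\]
Let $\ell_k$ be the tangent to $f_k$ at $\lambda_0$. Its intercept is $(1/P_k+\lambda_0P_k'/P_k^2)/c_k>0$, and its slope is $1-P_k'/(c_kP_k^2)$. The coefficients $e_j=c_{k+1}\cdots c_{k+j}$ of $P_k$ satisfy $e_{i+j+1}\le c_ke_ie_j$, because the sequence $(c_k)$ is nonincreasing. Hence
\[
P_k'(\lambda_0)=\sum_{i+j<K-k}e_{i+j+1}\lambda_0^{i+j}<c_kP_k(\lambda_0)^2 ,
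\]
and the slope is positive too.

The line $\ell_K$ is admissible at level $K$. Suppose that $\ell_{k+1}$ is admissible at level $k+1$. With $\ell=\ell_{k+1}$, the function \eqref{eq:step} is convex on $[0,\infty)$ and agrees with $f_k$ to first order at $\lambda_0$. It therefore lies above $\ell_k$, and $\ell_k$ is admissible at level $k$ by Lemma~\ref{le:step}. By induction, $\ell_1$ is admissible at level one. Now \eqref{eq:adm} with $k=1$ is the required inequality \eqref{eq:approx}.
\end{IEEEproof}

\section{Proofs for Linear Models}\label{ap:linear}

We begin with two reductions. The statistic $J^{-1}H^TJ_wx$ equals $\theta+w'$, where $w'=J^{-1}H^TJ_ww$ has a density and satisfies \eqref{eq:kappa} with $J$ in place of $J_w$. Restricting estimators to this statistic can only increase the MMSE. After a linear change of the parameter, we may therefore assume that
\[
x=\theta+w,\qquad\cE(m)=\|\nabla m\|^2,\qquad\Var f(w)\le\kappa E|\nabla f(w)|^2 .
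\]
In the Gaussian case we may assume that $w\sim N(0,I)$.

Each inequality to be proved now has the form
\[
\MMSE(g)\le b_0\|g-m\|^2+\sum_{k=1}^Kb_k\|\nabla^km\|^2\quad\text{for }m\in C^K(\Theta),
\]
with $g=m$ in the case of \eqref{eq:avg}. By Lemma~\ref{le:fatou}, it suffices to prove it with $p$ replaced by its restriction $\pi$ to a compact convex subset of $\Theta$. We may then take $m\in C_c^K(\RR^n)$ and, by continuity, $g$ bounded on $\RR^n$. The Gaussian convolutions of $\pi$ are smooth, positive and log-concave \cite{bl}, and they converge to $\pi$ in $L^1$. Using Lemma~\ref{le:fatou} again and normalizing, we may assume that $p$ is as in Proposition~\ref{pr:approx}.

The next lemma converts smooth approximations into estimators.

\begin{lemma}\label{le:realize}
Suppose that $\inf_kkc_k>0$, that $w$ has moments of all orders, and that every polynomial $\psi$ satisfies
\begin{equation}\label{eq:poly}
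\Var\psi(w)\le\sum_{k\ge1}\omega_k|E\nabla^k\psi(w)|^2 .
\end{equation}
For $t>1$, let $R_K^{(t)}$ denote \eqref{eq:RK} with $c_k$ replaced by $tc_k$. Then $\MMSE(g)\le\lim_{K\to\infty}R_K^{(t)}(g)$.
\end{lemma}

\begin{IEEEproof}
The sequence $R_K^{(t)}(g)$ increases to a limit $R\le\|g\|^2$. For each fixed $k$, the $k$th derivatives of the minimizers are bounded in $L^2(p)$ for $K\ge k$. A diagonal weak limit is a smooth function $m$ with
\begin{equation}\label{eq:limit}
\|g-m\|^2+\sum_{k\ge1}t^k\omega_k\|\nabla^km\|^2\le R .
\end{equation}
Put $c=\inf_kkc_k$, so that $\omega_k/\omega_{k+j}\le((k+j)/c)^j$. Let $B$ be the ball of radius $L$ about the origin. Applying the Sobolev inequality to each component of $\nabla^km$ and summing, we get
\[
\omega_k\sup_B|\nabla^km|^2\le C\omega_k\sum_{j=0}^n\|\nabla^{k+j}m\|^2\le C'(k+n)^nt^{-k},
\]
with constants independent of $k$. Let $m_N$ be the Taylor polynomial of $m$ at the origin of degree $N-1$. For $k<N$ and $j=N-k$, Taylor's theorem gives
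\[
\omega_k\sup_B|\nabla^k(m-m_N)|^2\le C'(N+n)^nt^{-N}\,\frac{(NL^2/c)^j}{(j!)^2}.
\]
The sum over $j$ of the last factor is at most $e^{2L\sqrt{N/c}}$. For $k\ge N$ we have $\nabla^km_N=0$. Since $t>1$, it follows that
\begin{equation}\label{eq:taylor}
\sum_{k\ge0}\omega_k\sup_B|\nabla^k(m-m_N)|^2\to0\quad\text{as }N\to\infty .
\end{equation}

The map $\psi\mapsto E\psi(\cdot+w)$ preserves the terms of highest degree of a polynomial, so it is a bijection on polynomials. Let $\psi_N$ be the polynomial estimator whose mean is $m_N$. By \eqref{eq:poly},
\[
E\{(g(\theta)-\psi_N(x))^2|\theta\}\le(g(\theta)-m_N(\theta))^2+\sum_{k\ge1}\omega_k|\nabla^km_N(\theta)|^2 .
\]
Integrate over $B$ and let $N\to\infty$. By \eqref{eq:limit} and \eqref{eq:taylor}, $M_{p1_B}(g)\le R$. Lemma~\ref{le:fatou} completes the proof as $L\to\infty$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:linear}]
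A Poincar\'e inequality implies finite moments of all orders \cite{bgl}. Applying it to each component of $\nabla^k\psi$ gives
\[
E|\nabla^k\psi(w)|^2\le|E\nabla^k\psi(w)|^2+\kappa E|\nabla^{k+1}\psi(w)|^2 .
\]
For a polynomial, this standard iteration terminates and yields \eqref{eq:poly} with $c_k=\kappa$. By Lemma~\ref{le:realize} and \eqref{eq:jackson}, $\MMSE(m)\le t\kappa\|\nabla m\|^2$ for every $t>1$. This proves \eqref{eq:avg}, and \eqref{eq:route} gives the theorem.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:gauss}]
By \eqref{eq:hermite}, condition \eqref{eq:poly} holds with $c_k=1/k$. Apply Proposition~\ref{pr:approx} with the sequence $t/k$ and with $\lambda_0=\lambda_*$. As $K\to\infty$, $P(\lambda)\to e^{t\lambda}$ together with its derivative. Using Lemma~\ref{le:realize} and letting $t\downarrow1$, we obtain
\[
\MMSE(g)\le\frac1\beta\|g-m\|^2+\frac1\alpha\|\nabla m\|^2 ,
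\]
where $\alpha+\beta\lambda$ is the tangent to $f(\lambda)=\lambda/(1-e^{-\lambda})$ at $\lambda_*$. Since $e^{\lambda_*}-1=\lambda_*(1+\lambda_*)$,
\[
\alpha=\frac{\lambda_*^2e^{\lambda_*}}{(e^{\lambda_*}-1)^2}=\frac1{c_*},\qquad
\alpha+\beta\lambda_*=f(\lambda_*)=\frac{1+\lambda_*}{c_*}.
\]
Hence $\alpha=\beta=1/c_*$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:bhat}]
Let $c_k=1/k$. We will show that, for every prior as in Proposition~\ref{pr:approx},
\begin{equation}\label{eq:NK}
R_N(g)\le\big(1+3e^{-\sqrt K}\big)R_K(g)\quad\text{for all }N>K.
\end{equation}
By rescaling $\theta$, the same inequality then holds for $R_N^{(t)}$ and $R_K^{(t)}$. Since $R_K^{(t)}\le t^KR_K$, the theorem follows from Lemma~\ref{le:realize} on letting $N\to\infty$ and then $t\downarrow1$.

Let $G_k,y_k$ be the objects of Appendix~\ref{ap:approx} for the order $K$, and let $\tilde G_k,\tilde y_k$ be those for the order $N$. Put $a_k=k+\sqrt{2k}-\frac12$. We claim that
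\begin{equation}\label{eq:line}
\tilde y_k(T)\ge\tfrac12\big(a_k\|T\|^2+\|D_k^*T\|^2\big),\qquad1\le k\le N .
\end{equation}
This holds for $k=N$ because $a_N\le2N$. Suppose it holds at level $k+1$. Since $a_{k+1}\ge b:=(\sqrt k+1/\sqrt2)^2$, the line $(b+\lambda)/2$ is admissible at that level. For this line, \eqref{eq:step} equals
\[
\frac\lambda2-k-\frac b2+\Big[\frac{b+\lambda}2+\frac{2kb}{b+\lambda}\Big]\ge\frac\lambda2-k-\frac b2+2\sqrt{kb}=\frac{a_k+\lambda}2 .
\]
Lemma~\ref{le:step} now gives \eqref{eq:line} at level $k$.

Next we find numbers $\Delta_k$ such that $G_k\preceq\tilde G_k+\Delta_kI$. We may take $\Delta_K=1$. Given $\Delta_k$, we have
\begin{equation}\label{eq:yy}
y_k(T)\le\tilde y_k(T)+k\Delta_k\|T\|^2 .
\end{equation}
Fix $U\in\cH_{k-1}$, and let $T$ be the maximizer in \eqref{eq:dual} for the order $N$. Then
\[
\tilde y_k(T)=\ip U{D_k^*T}\le\tfrac12\big(\|U\|^2+\|D_k^*T\|^2\big),
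\]
so $\|T\|^2\le\|U\|^2/a_k$ by \eqref{eq:line}. Inserting this $T$ into \eqref{eq:dual} for the order $K$ and using \eqref{eq:yy}, we get
\[
\ip U{(I-G_{k-1})U}\ge\ip U{(I-\tilde G_{k-1})U}-\frac{k\Delta_k}{a_k}\|U\|^2 .
\]
We may thus take $\Delta_{k-1}=k\Delta_k/a_k$. For $k\ge2$,
\[
\log\frac{a_k}k\ge\log\Big(1+\frac1{\sqrt k}\Big)\ge\frac1{\sqrt k+1}\ge\sqrt k-\sqrt{k-1},
\]
so that $\Delta_1\le e^{1-\sqrt K}$. Finally, \eqref{eq:line} and \eqref{eq:yy} give $y_1\le(1+2\Delta_1/a_1)\tilde y_1$. By \eqref{eq:dual}, this implies $R_N(g)\le(1+2\Delta_1/a_1)R_K(g)$. Since $2e/a_1<3$, \eqref{eq:NK} follows.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:exp}}\label{ap:exp}

The proof applies Lemma~\ref{le:bochner} to each posterior and also to the prior. The two identities are then linked by the Cram\'er--Rao inequality.

\begin{IEEEproof}[Proof of Theorem~\ref{th:exp}]
Fix $m\in C^1(\Theta)$. By Lemma~\ref{le:fatou}, we may replace $\Theta$ by a bounded convex domain with smooth boundary whose closure lies in the original set. Mollifying the convex function $V+(1-\rho)A$ preserves its convexity, and it changes $p$ on this domain by a factor tending uniformly to one. We may therefore assume that $V$ and $g$ are smooth on $\bar\Theta$ and that
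\begin{equation}\label{eq:curv}
\nabla^2V+J\succeq\rho J .
\end{equation}
The posterior is proportional to $e^{-W_x}$, where $W_x=V+A-\theta^Tx$. Its Hessian $\nabla^2W_x=\nabla^2V+J$ does not depend on $x$.

Fix $L>0$. Put $e_x(\theta)=g(\theta)-E\{g|x\}$ for $|x|\le L$, and $e_x=0$ otherwise. Define
\[
\mu=E\{e_x(\theta)^2\},\qquad h(\theta)=E\{e_x(\theta)|\theta\}.
\]
Then $\mu=\ip gh$ and $\|h\|^2\le\mu$, and $\mu\to\MMSE(g)$ as $L\to\infty$.

Since $e_x$ has posterior mean zero, the Neumann problem
\[
v_x=J^{-1}\nabla u_x,\qquad\delta_{W_x}v_x=e_x\ \text{ in }\Theta,\qquad v_x^T\nu=0\ \text{ on }\partial\Theta
\]
has a smooth solution. By elliptic regularity \cite{gt}, $v_x\in C^2(\bar\Theta)$ depends continuously on $x$ for $|x|\le L$, and $v_x=0$ otherwise. Hence $\bar v(\theta)=E\{v_x(\theta)|\theta\}$ is a $C^2$ field tangent to the boundary. For $\phi\in C^1(\bar\Theta)$, integration by parts under each posterior gives
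\begin{equation}\label{eq:flux}
\ip\phi h=E\{\phi\,e_x\}=E\{\nabla\phi^Tv_x\}=E\{\nabla\phi^T\bar v\}.
\end{equation}
In particular, $h=\delta_V\bar v$. Put $S=E\{\bar v^TJ\bar v\}$ and $r_x=v_x-\bar v$.

For a family $z=(z_x)$ of fields tangent to the boundary, let
\[
Q(z)=E\{z_x^T(\nabla^2V+J)z_x\}+\int_{\partial\Theta}E\{z_x^T(\nabla\nu)z_x|\theta\}\,p .
\]
The coefficients of $Q$ do not depend on $x$, so $Q(v)=Q(\bar v)+Q(r)$. By \eqref{eq:curv} and the convexity of $\Theta$, $Q(z)\ge\rho E\{z_x^TJz_x\}$.

Write $\partial z$ for the Jacobian matrix $(\partial z_i/\partial\theta_j)$, and put $[z]=J^{1/2}(\partial z)J^{-1/2}$. Then $\Tr((\partial z)^2)=\Tr([z]^2)\le|[z]|^2$, with equality when $[z]$ is symmetric. The matrix $[v_x]$ is symmetric, because
\[
(J\,\partial v_x)_{ij}=\partial_i\partial_ju_x-\sum_l\partial_i\partial_j\partial_lA\,(v_x)_l .
\]
Apply Lemma~\ref{le:bochner} to each posterior and average over $x$. Apply it also to the prior and the field $\bar v$. This gives
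\begin{equation}\label{eq:two}
\mu=Q(v)+E|[v_x]|^2,\qquad\|h\|^2\le Q(\bar v)-S+\|[\bar v]\|^2 .
\end{equation}

Let $\xi=J^{-1/2}(x-\nabla A)$ be the normalized score. Given $\theta$, its components have mean zero and are orthonormal. Differentiating $\bar v$ under the integral sign yields
\[
[\bar v]=M_1+M_2,\qquad M_1=E\{[v_x]|\theta\},\qquad M_2=E\{J^{1/2}r_x\xi^T|\theta\}.
\]
Jensen's inequality gives $\|M_1\|^2\le E|[v_x]|^2$. Bessel's inequality, which here is the CRB for $v_x$, gives $\|M_2\|^2\le E\{r_x^TJr_x\}\le Q(r)/\rho$. By the first part of \eqref{eq:two},
\[
\|[\bar v]\|^2\le\Big(1+\frac1\rho\Big)\big(\|M_1\|^2+\rho\|M_2\|^2\big)\le\Big(1+\frac1\rho\Big)\big(\mu-Q(\bar v)\big).
\]
Substituting this into the second part of \eqref{eq:two} and using $Q(\bar v)\ge\rho S$, we arrive at
\begin{equation}\label{eq:key}
\|h\|^2+2S\le\Big(1+\frac1\rho\Big)\mu .
\end{equation}

On the other hand, \eqref{eq:flux} gives
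\begin{equation}\label{eq:split}
\mu=\ip{g-m}h+E\{\nabla m^T\bar v\}\le\|g-m\|\,\|h\|+\sqrt{\cE(m)\,S}.
\end{equation}
Averaging \eqref{eq:key} with $\|h\|^2\le\mu$ shows that $\|h\|^2+S\le(1+\frac1{2\rho})\mu$. By \eqref{eq:split} and the Cauchy--Schwarz inequality,
\[
\mu\le\Big(1+\frac1{2\rho}\Big)\big(\|g-m\|^2+\cE(m)\big).
\]
For $\rho=1$, \eqref{eq:key} reads $\frac12\|h\|^2+S\le\mu$, and \eqref{eq:split} gives in the same way $\mu\le2\|g-m\|^2+\cE(m)$. Letting $L\to\infty$ proves \eqref{eq:exp} and \eqref{eq:double}.
\end{IEEEproof}

\end{document}
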